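# SUPERNARROW SPECTRAL PEAKS AND HIGH FREQUENCY STOCHASTIC RESONANCE ACROSS THE KRAMERS TURNOVER IN A RESONANTLY DRIVEN OSCILLATOR

Claude

*Autonomous unpublished manuscript*

**Abstract**

Fluctuational transitions between the two periodic attractors of a resonantly driven nonlinear oscillator are considered for weak damping and weak noise. Both transition probabilities are obtained explicitly, prefactors included, for an arbitrary ratio of the temperature to the friction. They were previously known only where this ratio is very small or very large. The problem is reduced by matched asymptotic expansions to two coupled Wiener-Hopf equations. These are solved exactly, and all their coefficients are found in elementary form. The solution differs from the equilibrium turnover formula because the two loops of the separatrix have different effective temperatures. In particular, the ratio of the populations depends on the friction, initially as its square root. The results give the position of the kinetic phase transition, the absolute width and height of the supernarrow spectral peak, and the signal/noise ratio of high frequency stochastic resonance throughout the turnover.

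## I. INTRODUCTION

The slow kinetics of a bistable system is fixed by two numbers, the probabilities $W_{12}$ and $W_{21}$ per unit time of transitions between its stable states. For a Brownian particle they follow the Arrhenius law, with a prefactor that depends on the ratio of the temperature to the energy lost per oscillation. The passage from one limiting value of this ratio to the other is the Kramers turnover [1].

A nonlinear oscillator in a nearly resonant field is the standard example of bistability without detailed balance [2]. Dykman, Luchinsky, Mannella, McClintock, Stein and Stocks [3] investigated its kinetic phase transition (KPT), where the two states of forced vibration are equally populated. Near the KPT they found a supernarrow peak in the spectral density of fluctuations (SDF), and high frequency stochastic resonance (HFSR). The peak has since been seen in mechanical resonators [4]. The theory in [3] rests on the expression

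$$W_{ij}=\text{const}\times\exp(-R_i/\alpha),\qquad \alpha\ll1, \tag{1}$$

with the activation energies $R_i$ computed numerically and the constant left undetermined.

The parameter $\alpha$ is in fact the ratio of a scaled temperature $T$ to a scaled friction $\eta$, namely $\alpha=T/2\eta$. Transitions are rare whenever $T\ll1$. In a resonator driven many linewidths from its eigenfrequency, $\eta\ll1$, and $\alpha$ can then have any value. Equation (1) therefore covers only part of the weak-noise domain.

The two ends of this domain are understood. For $\alpha\to0$ the prefactor can be written as an integral along the optimal path, which has to be found numerically [5]. For $\alpha\to\infty$ the motion reduces to diffusion in quasienergy [2,6]. Dissipative corrections to the exponent were studied in [7]. Closed-form exponents have recently been found for the quantum oscillator at zero temperature [8], but they differ from those for thermal noise [9]. The most recent study of a nonequilibrium turnover, for a parametric oscillator [10], gives the two limiting rates and treats the crossover by simulation and fitting. To our knowledge no formula has been given for the crossover in a resonantly driven oscillator.

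For a Brownian particle the turnover problem was solved by Mel'nikov and Meshkov [11], who replaced the motion near the barrier by a random walk in energy. Their method, which also covers double-well and tilted periodic potentials [12], is the one used below. Their formulae cannot be taken over, for three reasons. The distribution within each well is not known in advance. The separatrix consists of one loop inside another. Finally, the ratio of diffusion to drift is different on the two loops.

In the present paper $W_{12}$ and $W_{21}$ are found in the limit $\eta\to0$ for every fixed $\alpha$. They are derived in Sec II, the main result being Eqs (16)-(18). Sec III discusses their limits and their consequences for the KPT, the SDF and HFSR. Sec IV contains the conclusions. The reduction in Secs IIB and IIC is a matched asymptotic expansion of the kind customary in the Kramers problem, and is not offered as a probabilistic theorem. The subsequent calculations, given in the Appendix, are exact. No simulations or experiments are reported.

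## II. THEORY OF FLUCTUATIONAL TRANSITIONS OF AN UNDERDAMPED OSCILLATOR BISTABLE IN A PERIODIC FIELD

### A. The model

We use the model and the scaling of [3],

$$\ddot q+2\Gamma\dot q+\omega_0^2q+\gamma q^3=F\cos\omega_Ft+f(t),\qquad \langle f(t)f(t')\rangle=2\Gamma B\,\delta(t-t'),$$

with $\gamma>0$, $\delta\omega=\omega_F-\omega_0>0$ and $\Gamma,\delta\omega\ll\omega_F$. Put $q=(2\omega_F\delta\omega/3\gamma)^{1/2}(ue^{i\omega_Ft}+\text{c.c.})$, $u=x+iy$ and $\tau=\delta\omega\,t$. In the rotating frame,

$$dx=(-g_y-\eta x)\,d\tau+\eta\sqrt{2\alpha}\,dB_x,\qquad dy=(g_x-\eta y)\,d\tau+\eta\sqrt{2\alpha}\,dB_y, \tag{2}$$

$$g=\tfrac14(N-1)^2-x\sqrt\beta,\qquad N=x^2+y^2.$$

Here $B_x,B_y$ are independent standard Wiener processes, and

$$\eta=\frac{\Gamma}{\delta\omega},\qquad \beta=\frac{3\gamma F^2}{32\omega_F^3\delta\omega^3},\qquad \alpha=\frac{3\gamma B}{16\omega_F^3\Gamma}.$$

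The scaled temperature $T=2\alpha\eta$ does not depend on $\Gamma$. We keep $\alpha$ and $\beta\in(0,4/27)$ fixed and let $\eta\to0$. Transition probabilities are given per unit of $\tau$.

For $\eta=0$ the motion conserves the quasienergy $g$. Its saddle point lies at $x=-\sqrt n$, $y=0$, where

$$n(1-n)^2=\beta,\qquad \tfrac13<n<1 .$$

The small-amplitude state 1 is a maximum of $g$, and the large-amplitude state 2 is a minimum. They lie on the $x$ axis at $x_{1,2}=\tfrac12(\sqrt n\mp\sqrt{4-3n})$, and the frequencies of small vibrations about them are

$$\omega_j=[(x_j^2-1)(3x_j^2-1)]^{1/2}.$$

We write $g_1,g_2,g_s$ for the values of $g$ at the three points.

The separatrix $g=g_s$ has an inner loop $a$ and an outer loop $b$. Well 1 is the interior of $a$. Well 2 is the crescent between the loops. Outside $b$, where $g>g_s$, there is no attractor.

For a closed orbit let $M$ be the enclosed area, and define

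$$J=\frac12\oint|\nabla g|^2d\tau=\left|\iint(2N-1)\,dx\,dy\right|,\qquad \theta=\frac JM . \tag{3}$$

The quantity $T\theta/2$ will be seen to be the effective temperature on the orbit. At the centres of the wells $\theta$ takes the values $\theta_j=|2x_j^2-1|$.

On the two loops the integrals are elementary (see the Appendix):

$$\begin{aligned}
M_a&=2\psi-3\kappa, & J_a&=4\kappa-2(1-n)(1+3n)\,\psi,\\
M_b&=2\pi-M_a, & J_b&=4\kappa+2(1-n)(1+3n)(\pi-\psi),
\end{aligned} \tag{4}$$

$$\kappa=\sqrt{(1-n)(3n-1)},\qquad \psi=\arctan\frac{\kappa}{1-n}.$$

The boundary of well 2 consists of both loops. We label it $c$, so that

$$M_c=M_b-M_a,\qquad J_c=J_a+J_b .$$

We set $\theta_k=J_k/M_k$ for $k=a,b,c$. It follows at once that $\theta_b<\theta_c$.

### B. Distribution inside the wells

Away from the separatrix the interwell current is exponentially small and can be neglected. Write the quasistationary density as $\rho=\exp(-S/T)$. With $\mathbf r=(x,y)$ and $X=g_x\partial_y-g_y\partial_x$, the Fokker-Planck equation for (2) becomes

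$$XS+\eta\left[2T-\mathbf r\cdot\nabla S+\tfrac12|\nabla S|^2-\tfrac12T\nabla^2S\right]=0. \tag{5}$$

There is no net current through any closed orbit of $g$:

$$\oint\rho\,(\mathbf r-\tfrac12\nabla S)\cdot\mathbf n\,dl=0, \tag{6}$$

where $\mathbf n$ is the outward normal. We expand $S=S_0+\eta S_1+\eta^2S_2+\dots$. The term $S_1$ must be kept, because $\eta/T=1/2\alpha$ is not small.

To zeroth order, (5) shows that $S_0$ depends only on $g$. Then (6) gives $dS_0/dg=\mp2/\theta(g)$ in wells 1 and 2 respectively. The increase of $S_0/T$ from the centre of well $j$ to the separatrix is thus $r_j/\alpha\eta$, where

$$r_j=\left|\int_{g_j}^{g_s}\frac{dg}{\theta(g)}\right| . \tag{7}$$

This quadrature is due to Dykman and Krivoglaz [2].

To first order,

$$XS_1=\mathbf r\cdot\nabla S_0-\tfrac12|\nabla S_0|^2-2T+\tfrac12T\nabla^2S_0 . \tag{8}$$

The right hand side is even in $y$, and by (6) its average over each orbit vanishes. The operator $X$ is odd in $y$. Hence (8) has a unique solution odd in $y$, to which an arbitrary function of $g$ may be added. The odd part drops out of the first-order term of (6), which then requires the added function to be constant. We may therefore take $S_1$ to be odd.

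The higher terms remain finite as $T\to0$. Indeed, (5) is polynomial in $T$, and in each solvability condition the derivative of the unknown function of $g$ has, at $T=0$, the nonzero coefficient

$$\oint(\nabla S_0-\mathbf r)\cdot\nabla g\,d\tau=\pm2M .$$

Their contribution to $S/T$ is consequently of order $\eta/\alpha$. The expansion can be used until $|g-g_s|$ becomes comparable with the change of $g$ in one turn, which is of order $\eta$.

Let $\rho_j$ be the density at the centre of well $j$. The population $w_j$ of the well is concentrated within a distance $\sim\sqrt T$ of the centre, where $S_1$ is negligible and the period is $2\pi/\omega_j$. Therefore

$$w_j=\pi T\theta_j\rho_j/\omega_j . \tag{9}$$

We also need $S_1$ near the saddle. The right hand side of (8) is small there, so that $S_1$ is constant during a single passage.

In well 1 the orbit crosses the $x$ axis during this passage, and so $S_1=0$.

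In well 2 there are two passages per period, from $a$ to $b$ and from $b$ to $a$. They are mirror images, so $S_1$ takes opposite values on them. On loop $a$ we have $\oint\mathbf r\cdot\nabla g\,d\tau=-2M_a$. Integration of (8) along this loop, with $dS_0/dg=2/\theta_c$, gives the increment

$$-\frac{4M_a}{\theta_c}-\frac{4J_a}{\theta_c^2}\equiv-4\Delta .$$

Thus $S_1=-2\Delta$ at the end of loop $a$ and $S_1=2\Delta$ at the end of loop $b$. By (4),

$$\Delta=\frac{M_c(M_aJ_b+M_bJ_a)}{J_c^2}=\frac{2\pi\kappa(3n-1)^2M_c}{J_c^2}. \tag{10}$$

### C. Motion near the separatrix

In the layer $|g-g_s|\sim\eta$ we use the variable $\epsilon=(g-g_s)/\eta$. By Itô's formula,

$$d\epsilon=(-\mathbf r\cdot\nabla g+\alpha\eta\nabla^2g)\,d\tau+\sqrt{2\alpha}\,\nabla g\cdot d\mathbf B . \tag{11}$$

A circuit of either loop lasts a time $O(|\ln\eta|)$, so the term in $\nabla^2g$ can be dropped.

Surround the saddle with a disc of radius $d$, where $\sqrt\eta\ll d\ll1$. The trajectory approaches and leaves the saddle exponentially, and $|\nabla g|=O(d)$ inside the disc. The total change of $\epsilon$ there is therefore $O(d)$. Except in a band of width $O(d)$ about $\epsilon=0$, the exit route is determined by the sign of $\epsilon$. For $\epsilon>0$ the system repeats the loop it has just completed. For $\epsilon<0$ it passes to the other loop.

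Outside the disc the trajectory can be replaced, in the coefficients of (11), by the homoclinic one. Successive increments of $\epsilon$ are then independent Gaussian variables. Their densities $K_a$ and $K_b$ have means and variances

$$m_a=2M_a,\qquad m_b=-2M_b,\qquad \sigma_k^2=4\alpha J_k .$$

A pair of circuits is described by $K_c=K_a*K_b$, with $m_c=-2M_c$ and $\sigma_c^2=4\alpha J_c$.

Let $\phi_k(\epsilon)\,d\epsilon$ be the probability per unit time of completing loop $k$ with quasienergy in $d\epsilon$. Since the flow speed is $|\nabla g|$, we have $\phi_k=\eta\rho$ at the end of the loop. Denote by $\phi^>$ and $\phi^<$ the restrictions of $\phi$ to $\epsilon>0$ and $\epsilon<0$. Stationarity requires

$$\phi_a=K_a*(\phi_a^>+\phi_b^<),\qquad \phi_b=K_b*(\phi_b^>+\phi_a^<). \tag{12}$$

The transforms

$$\hat K_k(\lambda)=\int e^{-\lambda\epsilon}K_k\,d\epsilon=\exp(-m_k\lambda+\tfrac12\sigma_k^2\lambda^2)$$

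equal unity at $\lambda=0$ and at $\lambda=\lambda_k$, where

$$\lambda_a=\frac1{\alpha\theta_a},\qquad \lambda_b=-\frac1{\alpha\theta_b},\qquad \lambda_c=-\frac1{\alpha\theta_c}.$$

The boundary conditions follow by matching to Sec IIB. The derivatives of $M$ and $J$ with respect to $g$ diverge only logarithmically at the separatrix. Hence $S_0/T$ is linear in $\epsilon$, up to $O(\eta\epsilon^2\ln\eta)$, and there is a range of large $|\epsilon|$ in which both descriptions hold. Up to integrable remainders,

$$\phi_a=C_1e^{\lambda_a\epsilon}-I/m_a,\qquad \phi_b=0\qquad(\epsilon\to+\infty), \tag{13}$$

$$\phi_{a,b}=C_2e^{\pm\Delta/\alpha}e^{\lambda_c\epsilon}+I/|m_c|\qquad(\epsilon\to-\infty). \tag{14}$$

By (7) and (9),

$$C_j=\frac{w_j\,\omega_j}{2\pi\alpha\theta_j}\exp(-r_j/\alpha\eta). \tag{15}$$

The constant terms carry the net current $I$ from well 1 to well 2. The exponential terms carry none, since a stationary current cannot depend on $\epsilon$. The faster-growing oscillatory solutions of (12) have no counterpart in the wells and are excluded.

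Equations (12) and (14) are compatible only if $\hat K_a(\lambda_c)=e^{2\Delta/\alpha}$. Direct substitution confirms this with $\Delta$ given by (10), which is a check on the matching.

### D. Transition probabilities

It is shown in the Appendix that (12)-(14) determine $I$ as a linear combination of $C_1$ and $C_2$. Writing it as $I=w_1W_{12}-w_2W_{21}$ and using (15), we obtain

$$\boxed{\;W_{12}=\frac{\omega_1}{2\pi}\,\frac{\theta_a}{\theta_1}\,\Upsilon_1\exp\!\left(-\frac{r_1}{\alpha\eta}\right),\qquad W_{21}=\frac{\omega_2}{2\pi}\,\frac{\theta_c}{\theta_2}\,\Upsilon_2\exp\!\left(-\frac{r_2-\eta\Delta}{\alpha\eta}\right).\;} \tag{16}$$

The turnover factors are

$$\Upsilon_1=G_a(1)^2\,\frac{G_c(1)\,G_b(1+2\theta_b/\theta_a)}{G_b(1)\,G_c(1+2\theta_c/\theta_a)},\qquad
\Upsilon_2=G_c(1)^2\,\frac{G_a(1)\,G_b(1-2\theta_b/\theta_c)}{G_b(1)\,G_a(1+2\theta_a/\theta_c)}, \tag{17}$$

where

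$$G_k(z)=\exp\left\{-\sum_{l=1}^\infty\frac{e^{l\delta_k(z^2-1)/4}}{2l}\,\mathrm{erfc}\left(\tfrac12z\sqrt{l\delta_k}\right)\right\},\qquad \delta_k=\frac{2M_k^2}{\alpha J_k}. \tag{18}$$

The series converges geometrically for $z>-1$, a range that contains all the arguments in (17).

Equations (16)-(18) have a relative error that vanishes as $\eta\to0$ at fixed $\alpha$ and $\beta$. Apart from the quadrature (7), every quantity entering them is explicit. The neglected terms grow both at small $\alpha$ and at large $T$, so at finite $\eta$ the formulae should be used for $\eta\ll\alpha\ll\eta^{-1}$.

## III. DISCUSSION OF RESULTS

### A. Transition probabilities

For $\alpha\ll1$ all the $G_k$ tend to unity exponentially fast. Equation (16) then takes the form (1), with

$$R_1=r_1/\eta,\qquad R_2=r_2/\eta-\Delta, \tag{19}$$

and with the constants $\omega_1\theta_a/2\pi\theta_1$ and $\omega_2\theta_c/2\pi\theta_2$. Each constant is the transition-state value multiplied by the ratio of the effective temperatures at the rim and at the centre of the well. Only $R_2$ has a correction of order $\eta^0$. Corrections of this type were the subject of [7], and their existence is not claimed here as new.

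Equation (19) can be checked independently for $\beta\to0$. Near $N=1$ the phase of $u$ then moves like an equilibrium Brownian particle in the potential $2\eta\varphi-2\sqrt\beta\cos\varphi$. The barrier of this potential gives

$$R_2=\frac2\eta\left[\sqrt{\beta-\eta^2}-\eta\arccos\frac{\eta}{\sqrt\beta}\right]\simeq\frac{2\sqrt\beta}{\eta}-\pi .$$

In the same limit (7) and (10) give $r_2\to2\sqrt\beta$ and $\Delta\to\pi$, in agreement.

For $\alpha\gg1$ we use the expansion (A6) of the Appendix, together with

$$\frac{\theta_a+\theta_b}{\theta_a+\theta_c}=\frac{M_c}{M_b},\qquad \frac{\theta_c-\theta_b}{\theta_a+\theta_c}=\frac{M_a}{M_b}.$$

The result is

$$\begin{aligned}
W_{12}&=\frac{\omega_1M_aM_c}{\pi\alpha\theta_1M_b}\left[1-\frac{\Lambda}{\theta_a\sqrt\alpha}+O(\alpha^{-1})\right]e^{-r_1/\alpha\eta},\\
W_{21}&=\frac{\omega_2M_aM_c}{\pi\alpha\theta_2M_b}\left[1+\frac{\Lambda}{\theta_c\sqrt\alpha}+O(\alpha^{-1})\right]e^{-r_2/\alpha\eta},
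\end{aligned} \tag{20}$$

$$\Lambda=\sqrt{2/\pi}\;|\zeta(\tfrac12)|\left(\sqrt{J_a}+\sqrt{J_b}-\sqrt{J_a+J_b}\right)>0,$$

where $\zeta$ is the Riemann function.

The leading terms provide a second check. In the diffusion approximation, (13) and (14) are continued to $\epsilon=0$ and the density is made continuous there. This gives $I=(C_1-C_2)/(m_a^{-1}+|m_c|^{-1})$, which reproduces them. The corrections in (20) have opposite signs for the two transitions. In equilibrium they would necessarily be equal.

As a third check, let the outer loop become absorbing, $M_b\to\infty$. Then $\Upsilon_1\to G_a(1)^2$, which is the single-well depopulation factor of [11].

### B. The kinetic phase transition and the spectral density of fluctuations

From (16), the stationary populations satisfy

$$\frac{w_1}{w_2}=\frac{\omega_2\theta_1}{\omega_1\theta_2}\exp\left[\frac{2(r_1-r_2)}{T}+\Xi(\alpha)\right],\qquad \Xi=\frac\Delta\alpha+\ln\frac{\theta_c\Upsilon_2}{\theta_a\Upsilon_1}. \tag{21}$$

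At a given temperature, the whole dependence on the friction is contained in $\Xi$. Detailed balance would exclude such a dependence, and the equilibrium double-well formula [12] has none. Here

$$\Xi\simeq\frac{\Lambda}{\sqrt\alpha}\left(\frac1{\theta_a}+\frac1{\theta_c}\right)\quad(\alpha\gg1),\qquad \Xi\simeq\frac\Delta\alpha+\ln\frac{\theta_c}{\theta_a}\quad(\alpha\ll1). \tag{22}$$

The first expression means that the coarse-grained density jumps across the separatrix by a relative amount proportional to $(\eta/T)^{1/2}$.

The KPT is located at

$$r_1(\beta)-r_2(\beta)=\frac T2\left[\ln\frac{\omega_1\theta_2}{\omega_2\theta_1}-\Xi(\alpha)\right]. \tag{23}$$

As the friction increases from zero at fixed $T$, the right hand side first shifts in proportion to $\sqrt{\eta T}$. For $\eta\gg T$, (23) goes over into $r_1-r_2=-\eta\Delta$. This is the small-$\eta$ form of the condition $R_1=R_2$ that was solved numerically in [3].

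The effect is not small. Take $n=0.88$, for which $\beta\simeq0.013$ lies close to the zero-damping KPT [2]. Equations (4) and (10) give

$$\theta_a\simeq0.49,\quad\theta_b\simeq0.68,\quad\theta_c\simeq1.08,\quad\Delta\simeq1.73,$$

$$\delta_a\simeq5.2/\alpha,\quad\delta_b\simeq14.8/\alpha,\quad\delta_c\simeq6.9/\alpha .$$

The turnover thus occurs for $\alpha$ of order 5 to 15. The large-$\alpha$ law is $\Xi\simeq2.2/\sqrt\alpha$, so that even at $\alpha=100$ the population ratio exceeds its diffusion value by about a quarter.

The transitions remain much slower than the relaxation within the wells, since $W_{ij}\ll\eta$. The two-state expression of [3] for the supernarrow peak therefore applies for every $\alpha$. With $(x_2-x_1)^2=4-3n$ it reads

$$Q_{tr}(\omega)=\frac{2\omega_F\delta\omega}{3\pi\gamma}\,(4-3n)\,w_1w_2\,\frac{W}{W^2+(\omega-\omega_F)^2},\qquad W=\delta\omega\,(W_{12}+W_{21}). \tag{24}$$

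Together with (16) and (21), this gives the width, height and area of the peak with no undetermined constant.

### C. High frequency stochastic resonance

A weak trial force $A\cos\Omega t$ modulates $\beta$ by $\delta\beta=2\beta(A/F)\cos\nu t$, where $\nu=\Omega-\omega_F$. For $|\nu|\lesssim W$ the transition probabilities follow the modulation adiabatically. By (21),

$$\partial_\beta\ln(W_{21}/W_{12})=\frac{\partial_\beta(r_1-r_2)}{\alpha\eta}+O(1).$$

The balance equation for the populations then gives an oscillation of $w_1$ with amplitude

$$2w_1w_2\,\frac AF\,\frac{|\beta\,\partial_\beta(r_1-r_2)|}{\alpha\eta}\,\frac{W}{(W^2+\nu^2)^{1/2}} .$$

This produces spectral spikes at $\Omega$ and at $2\omega_F-\Omega$. Near the KPT, the ratios of their areas to the background (24) are

$$P=\mathcal P=\pi\,\delta\omega\left(\frac AF\right)^2\left[\frac{\beta\,\partial_\beta(r_1-r_2)}{\alpha\eta}\right]^2\frac{W_{12}W_{21}}{W_{12}+W_{21}} . \tag{25}$$

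This has the form found in [3], and with (16) it is now an absolute prediction. Along the KPT the power-law factor multiplying the activation exponential changes from $\alpha^{-2}$ at small $\alpha$ to $\alpha^{-3}$ at large $\alpha$. Use of the small-$\alpha$ prefactor in the latter range would overestimate the signal/noise ratio by a factor proportional to $\alpha$.

## IV. CONCLUSION

Weak noise, $2\alpha\eta\ll1$, requires either $\alpha\ll1$ or $\eta\ll1$. The first case is that of [3]. Equations (16)-(18) solve the second, and join the activation law (1) to the limit of quasienergy diffusion. They make the theory of the supernarrow peak and of HFSR quantitative in this regime. They also show that the turnover in a driven system affects the stationary populations as well as the rate at which these are established.

The calculation is classical, and excludes the immediate vicinity of the bifurcation points. It describes the exponential rise of the signal/noise ratio but not its maximum, which occurs where the noise is no longer weak.

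The dependence (22) of the population ratio on the friction offers a direct experimental test, since its measurement does not require absolute transition rates.

## APPENDIX

**Factorization.** The factors used here are those of Spitzer [13] for a Gaussian random walk. The properties that we need follow directly from (18).

For $\mathrm{Re}\,s\ge0$ the function $e^{s^2}\mathrm{erfc}\,s$ is bounded by 1 in modulus and vanishes at infinity. Also $\mathrm{erfc}\,s+\mathrm{erfc}(-s)=2$. It follows that $G_k(z)$ is analytic and nonzero for $\mathrm{Re}\,z>-1$, and that

$$G_k(z)G_k(-z)=1-e^{\delta_k(z^2-1)/4}. \tag{A1}$$

This identity continues $G_k$ to an entire function. It has a simple zero at $z=-1$, and all its other zeros lie in $\mathrm{Re}\,z<-1$. It tends to 1 as $|z|\to\infty$ in $\mathrm{Re}\,z\ge-1$.

Put $z_k=(2\lambda-\lambda_k)/|\lambda_k|$ and $H_k^\pm(\lambda)=G_k(\pm z_k)$. Since $\hat K_k=\exp[\delta_k(z_k^2-1)/4]$, (A1) gives

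$$H_k\equiv1-\hat K_k=H_k^+H_k^- .$$

The real zeros are located as follows.

| | $k=a$ | $k=b$ | $k=c$ |
|---|---|---|---|
| zero of $H_k^+$ | $0$ | $\lambda_b$ | $\lambda_c$ |
| zero of $H_k^-$ | $\lambda_a$ | $0$ | $0$ |

The remaining zeros of $H_k^+$ lie to the left of its real zero, and those of $H_k^-$ lie to the right of its real zero.

**Solution of Eqs (12).** The first of these equations can be written

$$\phi_a^>-K_a*\phi_a^>=K_a*\phi_b^<-\phi_a^< .$$

The left hand side decays faster than any exponential as $\epsilon\to-\infty$. The right hand side does so as $\epsilon\to+\infty$. Their common transform $U_a(\lambda)$ is therefore entire. It equals $H_a\hat\phi_a^>$ for $\mathrm{Re}\,\lambda>\lambda_a$, and $\hat K_a\hat\phi_b^<-\hat\phi_a^<$ for $\mathrm{Re}\,\lambda<\lambda_c$. The second equation defines $U_b$ in the same way.

Let $D^>=\hat\phi_a^>-\hat\phi_b^>$ and $D^<=\hat\phi_a^<-\hat\phi_b^<$. Substitution shows that the entire function $U_aH_b-U_bH_a$ equals $H_aH_bD^>$ in the first half-plane and $-H_cD^<$ in the second. Dividing by $H_a^-H_b^-H_c^+$, we obtain a meromorphic function

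$$E(\lambda)=D^>\,\frac{H_a^+H_b^+}{H_c^+}=-D^<\,\frac{H_c^-}{H_a^-H_b^-}. \tag{A2}$$

By (13) and (14),

$$D^>=\frac{C_1}{\lambda-\lambda_a}-\frac{I}{m_a\lambda}+\dots\quad(\mathrm{Re}\,\lambda\ge0),$$

$$D^<=-\frac{2C_2\sinh(\Delta/\alpha)}{\lambda-\lambda_c}+\dots\quad(\mathrm{Re}\,\lambda\le0).$$

The omitted terms are bounded and vanish at infinity in the stated half-planes.

The first form in (A2) shows that the only pole of $E$ in $\mathrm{Re}\,\lambda\ge0$ is at $\lambda_a$, because the pole at the origin is cancelled by the zero of $H_a^+$. The second shows that the only pole in $\mathrm{Re}\,\lambda<0$ is at $\lambda_c$. In both half-planes $E\to0$ at infinity. By Liouville's theorem,

$$E=\frac{e_1}{\lambda-\lambda_a}+\frac{e_2}{\lambda-\lambda_c},\qquad e_1=C_1\left.\frac{H_a^+H_b^+}{H_c^+}\right|_{\lambda_a},\qquad e_2=C_2e^{\Delta/\alpha}\left.\frac{H_b^+H_c^-}{H_a^-}\right|_{\lambda_c}. \tag{A3}$$

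In $e_2$ we have used $H_b^+H_b^-=1-e^{-2\Delta/\alpha}$ at $\lambda=\lambda_c$. This holds because $\hat K_a\hat K_b=1$ there.

Near the origin $H_a\simeq m_a\lambda$, so that $H_a^+\simeq m_a\lambda/H_a^-(0)$. The first form in (A2) then gives

$$E(0)=-\frac{I\,H_b^+(0)}{H_a^-(0)H_c^+(0)} .$$

Comparing this with (A3), we find

$$I=\frac{H_a^-(0)H_c^+(0)}{H_b^+(0)}\left(\frac{e_1}{\lambda_a}-\frac{e_2}{|\lambda_c|}\right). \tag{A4}$$

The values that occur are

$$H_a^-(0)=H_a^+(\lambda_a)=G_a(1),\qquad H_c^+(0)=H_c^-(\lambda_c)=G_c(1),\qquad H_b^+(0)=G_b(1),$$

$$H_b^+(\lambda_a)=G_b(1+2\theta_b/\theta_a),\qquad H_c^+(\lambda_a)=G_c(1+2\theta_c/\theta_a),$$

$$H_b^+(\lambda_c)=G_b(1-2\theta_b/\theta_c),\qquad H_a^-(\lambda_c)=G_a(1+2\theta_a/\theta_c).$$

Hence

$$I=\alpha\theta_a\Upsilon_1C_1-\alpha\theta_c\,e^{\Delta/\alpha}\,\Upsilon_2C_2, \tag{A5}$$

which, with (15), is Eq (16).

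**Small $\delta$.** From (18), omitting the index $k$,

$$\partial_z\ln G=\sum_{l\ge1}e^{-l\delta/4}\left[\frac12\sqrt{\frac{\delta}{\pi l}}-\frac{\delta z}4\,e^{l\delta z^2/4}\,\mathrm{erfc}\left(\tfrac12z\sqrt{l\delta}\right)\right].$$

Replacing the sum by an integral over $0<l<\infty$ gives $1/(1+z)$. The $l^{-1/2}$ singularity adds the Euler-Maclaurin term $\tfrac12\zeta(\tfrac12)\sqrt{\delta/\pi}$, and the remainder is $O(\delta)$. Since $G(0)^2=1-e^{-\delta/4}$ by (A1),

$$G(z)=\tfrac12\sqrt\delta\,(1+z)\left[1+\tfrac12\zeta(\tfrac12)\,z\sqrt{\delta/\pi}+O(\delta)\right]. \tag{A6}$$

The same constant $\zeta(\tfrac12)$ appears in the equilibrium problem [11]. Inserting (A6) in (17), with $\theta_k\sqrt{\delta_k}=\sqrt{2J_k/\alpha}$, gives (20).

**Integrals over the separatrix.** Put $p=1-n$ and $s=N-n$. Then $\beta=np^2$ and $g_s=p(1+3n)/4$. On the curve $g=g_s$,

$$x\sqrt\beta=\tfrac14s^2-\tfrac12ps-np,\qquad \beta y^2=\tfrac1{16}s^2\left[8np-(s-2p)^2\right].$$

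The undamped motion obeys $dN/d\tau=-2y\sqrt\beta$. The substitution $s=2p+\sqrt{8np}\cos\chi$ therefore gives $d\tau=2\,d\chi/|s|$.

We have $\sqrt{8np}\cos\psi=2p$ and $\sqrt{8np}\sin\psi=2\kappa$. The inner loop, $s<0$, is thus $|\chi-\pi|<\psi$, and the outer loop is $|\chi|<\pi-\psi$. On both,

$$\mathbf r\cdot\nabla g=s\left(1+\tfrac34\sqrt{8np}\cos\chi\right),\qquad |\nabla g|^2=\tfrac12s^2(s+3n-1).$$

Consequently

$$M_k=\frac12\left|\oint\mathbf r\cdot\nabla g\,d\tau\right|=\int\left(1+\tfrac34\sqrt{8np}\cos\chi\right)d\chi,\qquad J_k=\frac12\int|s|\,(s+3n-1)\,d\chi .$$

Integration over the two intervals gives (4). From (4),

$$M_aJ_b+M_bJ_a=8\pi\kappa(1-3g_s)=2\pi\kappa(3n-1)^2,$$

which gives the second form of (10).
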